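\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A coupling proof of asymptotic normality for the modified quadratic variation of the Hermite process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ayache and Tudor showed by Stein--Malliavin calculus that a quadratic variation built on widely spaced increments of the Hermite process satisfies a Central Limit Theorem, with a rate in the Wasserstein distance. We give a short elementary proof of their theorem, with the same range of parameters, the same rate and an explicit constant. By gluing independent white noises, we couple the increments with independent variables having exactly the same marginal law. A single dilation of the kernel bounds the coupling error. The strong consistency and asymptotic normality of the associated Hurst estimator follow.
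\end{abstract}

\noindent{\bf 2020 AMS Classification Numbers:} 60F05, 60G18, 60G22, 62M09.

\section{Introduction}

The Hermite process of order $q\ge1$ and Hurst parameter $H\in(\frac12,1)$ is a self-similar process with stationary increments which lives in the $q$th Wiener chaos. The case $q=1$ is fractional Brownian motion, and all the other cases are non-Gaussian. General accounts can be found in the books \cite{PT,T}.

It is natural to estimate $H$ from the squared increments of the process. For $q\ge2$, however, long memory makes the fluctuations of the usual quadratic variation non-Gaussian (see \cite{TV,CTV}). Ayache and Tudor \cite{AT} removed this obstacle by keeping only increments which are far apart compared with their length. Their main theorem says that the resulting modified quadratic variation is asymptotically normal, at a rate given by the inverse square root of the number of increments kept.

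The proof in \cite{AT} truncates the kernel of each increment to a block, following Ayache \cite{A}. The truncated increments are independent, and an estimate from \cite{A} shows that the discarded parts are small. Truncation changes the law of the increments, so their second and fourth moments have to be estimated, which is done with an orthogonality lemma. Two remainders are then bounded, and the main term is treated by expanding a Malliavin scalar product into contractions. The same scheme has been extended to wavelet variations in \cite{LT} and to weighted power variations in \cite{ALT}. These two papers also reprove the truncation estimate, by means of Beta integrals. We have found no other approach to the theorem in the literature.

The purpose of this note is to give a much shorter proof, based on two observations. First, no integral has to be computed to control the remote past: dilating one variable compares the tail of the kernel with the kernel itself, whose norm is fixed by the normalization. Second, one can approximate the increments without changing their law. We start from independent white noises, one for each increment, and drive the Hermite process by the $l$th noise on the $l$th block. Its $l$th increment is then close to the same increment built from the $l$th noise alone. The latter variables are independent copies of the value of the process at time $1$. Hence there are no moments to correct, and the comparison is with a sum of independent variables whose common law is fixed. Malliavin operators and contractions are not needed.

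The blocks come from \cite{A,AT}, as does the estimate of Lemma \ref{tail} up to its constant. Replacing distant noise by independent copies is a known device in time series analysis; see Wu \cite{W} and especially H\"ormann and Kokoszka \cite{HK}. The normal approximation of independent sums in the Wasserstein distance goes back to Esseen \cite{E}. Our contribution is the dilation argument and the use of this coupling for the Hermite process.

The note is organized as follows. Section \ref{sec2} fixes the notation. Section \ref{sec3} constructs the coupling. Section \ref{sec4} proves the main theorem of Ayache and Tudor (Theorem 2 in \cite{AT}), and Section \ref{sec5} deduces their result on the Hurst estimator (Theorem 3 in \cite{AT}). The Appendix lists the textbook facts that we use and includes the few lines which prove the bound for independent sums. No result of \cite{A,AT,LT,ALT} is used in the proofs.

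\section{Preliminaries}\label{sec2}

Throughout, we fix an integer $q\ge1$ and $H\in(\frac12,1)$, and we put
\[
\alpha=\frac{1-H}{q}.
\]
We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$ and $\|\cdot\|$ for that of $L^2(\R^q)$. The power $x_+^{b}$ equals $x^b$ for $x>0$ and $0$ otherwise. If $W$ is a Gaussian white noise on $\R$, then $I_q^W$ denotes the multiple Wiener integral of order $q$ with respect to $W$ (see the Appendix). The Hermite process driven by $W$ is
\begin{equation}\label{hermite}
Z_t=I_q^W(L_t),\qquad L_t(y_1,\dots,y_q)=c\int_0^t\prod_{i=1}^q(u-y_i)_+^{-\frac12-\alpha}\,du,\qquad t\ge0,
\end{equation}
where $c=c(H,q)>0$ is determined by $\E Z_1^2=1$. It is classical that $L_t\in L^2(\R^q)$ and that $Z$ is $H$-self-similar with stationary increments and a continuous modification \cite{PT,T}.

For $t\in\R$, define
\[
f_t(y_1,\dots,y_q)=c\int_{t-1}^t\prod_{i=1}^q(u-y_i)_+^{-\frac12-\alpha}\,du.
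\]
Then $Z_t-Z_{t-1}=I_q^W(f_t)$ for $t\ge1$. The kernels $f_t$ are symmetric and are translates of $f_1=L_1$, so the isometry property gives $q!\,\|f_t\|^2=1$. Finally, we set
\[
\sigma^2=\E(Z_1^2-1)^2=\E Z_1^4-1,\qquad \rho=\E|Z_1^2-1|^3.
\]
By the standard moment inequalities (\ref{moments}) and the bound $|x^2-1|^3\le x^6+1$,
\begin{equation}\label{sr}
\sigma^2\ge2,\qquad \rho\le125^q+1.
\end{equation}

\section{A coupling for spaced increments of the Hermite process}\label{sec3}

In this section we show that unit increments at distance $m$ from one another are close to independent copies of $Z_1$. We begin with the tail of the kernel.

\begin{lemma}\label{tail}
Let $t\in\R$, $m\ge1$ and $J=(t-m,t]$. Then
\[
q!\,\big\|f_t\,1_{\R^q\setminus J^q}\big\|^2\le q\,m^{-2\alpha}.
\]
\end{lemma}

\begin{proof}
By translation we may take $t=0$. If $y_1\le-1$ and $-1<u<0$, then $u-my_1\ge m(u-y_1)>0$. Therefore
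\[
f_0(my_1,y_2,\dots,y_q)\le m^{-\frac12-\alpha}f_0(y_1,y_2,\dots,y_q)\qquad\mbox{for } y_1\le-1,
\]
and dilating the first variable gives
\[
\int_{\{y_1\le-m\}}f_0(y)^2\,dy=m\int_{\{y_1\le-1\}}f_0(my_1,y_2,\dots,y_q)^2\,dy\le m^{-2\alpha}\|f_0\|^2.
\]
By symmetry, the same bound holds for each of the $q$ coordinates. A point outside $J^q$ has either a positive coordinate, in which case $f_0$ vanishes there, or a coordinate at most $-m$. Adding the $q$ bounds and using $q!\,\|f_0\|^2=1$ proves the lemma.
\end{proof}

\begin{prop}\label{coupling}
Let $m,n\ge1$ be integers. On a suitable probability space, there are a Hermite process $Z$ and independent random variables $\eta_1,\dots,\eta_n$, each distributed as $Z_1$, such that the increments $\xi_l=Z_{lm+1}-Z_{lm}$ satisfy
\begin{equation}\label{close}
\|\xi_l-\eta_l\|_2\le2\sqrt q\,m^{-\alpha},\qquad l=1,\dots,n.
\end{equation}
\end{prop}

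\begin{proof}
For $1\le l\le n$, put $t_l=lm+1$ and $J_l=(t_l-m,t_l]$. These intervals are disjoint; let $J_0$ be the complement of their union. Take independent white noises $W_0,\dots,W_n$ and glue them by setting
\[
W(A)=\sum_{l=0}^nW_l(A\cap J_l).
\]
This is a centered Gaussian family with $\E W(A)W(A')=\sum_l|A\cap A'\cap J_l|=|A\cap A'|$, where $|\cdot|$ is Lebesgue measure. So $W$ is a white noise. Let $Z$ be the Hermite process driven by $W$. Then $\xi_l=I_q^W(f_{t_l})$, and we define
\[
\eta_l=I_q^{W_l}(f_{t_l}).
\]
The $\eta_l$ are independent because the $W_l$ are. Each is a unit increment of a Hermite process, and so has the law of $Z_1$.

Since $W$ and $W_l$ agree on $J_l$, they assign the same multiple integral to $f_{t_l}1_{J_l^q}$. Consequently
\[
\xi_l-\eta_l=I_q^W(r_l)-I_q^{W_l}(r_l),\qquad\mbox{where } r_l=f_{t_l}1_{\R^q\setminus J_l^q}.
\]
By the isometry property and Lemma \ref{tail}, each of these two integrals has $L^2(\Omega)$-norm at most $\sqrt q\,m^{-\alpha}$.
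\end{proof}

\section{Central Limit Theorem for the modified quadratic variation}\label{sec4}

We now recall the statistic introduced in \cite{AT}. Fix $0<\gamma<\beta<1$. With $[\,\cdot\,]$ denoting the integer part, let, for $N\ge1$,
\[
m=m_N=\big[2^{N^\beta}\big],\qquad n=n_N=\min\Big(\big[2^N/m\big],\big[2^{N^\gamma}\big]\Big).
\]
Thus $\{1,\dots,n\}$ is the index set called $\mathcal{L}_{N,\gamma}$ in \cite{AT}, and $n=[2^{N^\gamma}]$ as soon as $N^\beta+N^\gamma\le N$. The selected increments are
\[
\Delta Z_{l,N}=Z_{(lm+1)2^{-N}}-Z_{lm2^{-N}},\qquad l=1,\dots,n.
\]
They have second moment $2^{-2HN}$, and the modified quadratic variation is
\begin{equation}\label{vn}
V_N=\frac{2^{2HN}}{\sqrt n}\sum_{l=1}^n\Big[(\Delta Z_{l,N})^2-2^{-2HN}\Big].
\end{equation}

The Wasserstein distance $d_W(F,G)$ is the supremum of $|\E h(F)-\E h(G)|$ over the $1$-Lipschitz functions $h:\R\to\R$. It depends only on the laws of $F$ and $G$, and it is at most $\E|F-G|$ when both are defined on the same space. We use the following classical bound, whose proof is recalled in the Appendix.

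\begin{lemma}\label{iid}
Let $Y_1,\dots,Y_n$ be independent and identically distributed, with mean $0$, variance $s^2>0$ and $\E|Y_1|^3<\infty$. Then
\[
d_W\Big(\frac1{\sqrt n}\sum_{l=1}^nY_l,\;N(0,s^2)\Big)\le\frac{3\,\E|Y_1|^3}{s^2\sqrt n}.
\]
\end{lemma}

Here is the theorem of Ayache and Tudor, together with a bound valid for every $N$.

\begin{theorem}\label{main}
Let $q\ge1$, $H\in(\frac12,1)$ and $0<\gamma<\beta<1$. For every $N\ge1$,
\begin{equation}\label{bound}
d_W\big(V_N,N(0,\sigma^2)\big)\le\frac{3\rho}{\sigma^2\sqrt n}+4\sqrt{qn}\;m^{-\alpha}.
\end{equation}
In particular, $V_N$ converges in distribution to $N(0,\E Z_1^4-1)$ as $N\to\infty$, and for $N$ large enough,
\begin{equation}\label{rate}
d_W\big(V_N,N(0,\E Z_1^4-1)\big)\le C(q)\,2^{-N^\gamma/2},\qquad\mbox{with } C(q)=3\cdot125^q.
\end{equation}
\end{theorem}

\begin{proof}
Take $\xi_l$ and $\eta_l$ from Proposition \ref{coupling}. By self-similarity, $V_N$ has the same law as $n^{-1/2}\sum_{l=1}^n(\xi_l^2-1)$. Since $\|\xi_l\|_2=\|\eta_l\|_2=1$, the Cauchy--Schwarz inequality and (\ref{close}) give
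\[
\E|\xi_l^2-\eta_l^2|\le\|\xi_l-\eta_l\|_2\,\|\xi_l+\eta_l\|_2\le4\sqrt q\,m^{-\alpha}.
\]
Summing over $l$, we obtain
\[
d_W\Big(V_N,\;\frac1{\sqrt n}\sum_{l=1}^n(\eta_l^2-1)\Big)\le4\sqrt{qn}\;m^{-\alpha}.
\]
Lemma \ref{iid} applied to $Y_l=\eta_l^2-1$, together with the triangle inequality, yields (\ref{bound}).

Since $\gamma<\beta$, we have $n\,m^{-\alpha}\to0$, so the last term of (\ref{bound}) is at most $n^{-1/2}$ for large $N$. By (\ref{sr}), the right-hand side of (\ref{bound}) is then at most $2\cdot125^q\,n^{-1/2}$. As $n\ge\frac12\,2^{N^\gamma}$ for large $N$, this proves (\ref{rate}), and hence the convergence in distribution.
\end{proof}

\begin{remark}
The proof of (\ref{bound}) applies to arbitrary integers $m,n\ge1$. The Central Limit Theorem therefore holds whenever $n\to\infty$ and $n=o(m^{2\alpha})$, and the rate is $O(n^{-1/2})$ whenever $n=O(m^{\alpha})$. The choice made in \cite{AT} satisfies these conditions for all $H$ and $q$ at once, which matters when $H$ is unknown.
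\end{remark}

\section{Application to the estimation of the Hurst parameter}\label{sec5}

The estimator proposed in \cite{AT} is
\[
\widehat H_N=-\frac{\log S_N}{2N\log2},\qquad\mbox{where } S_N=\frac1n\sum_{l=1}^n(\Delta Z_{l,N})^2
\]
(it may be given any value when $S_N=0$). As in \cite{AT}, its properties follow from Theorem \ref{main} by taking a logarithm.

\begin{theorem}\label{est}
For every $a\in(0,\gamma)$, we have $2^{N^a}(\widehat H_N-H)\to0$ almost surely as $N\to\infty$. Moreover,
\[
2N(\log2)\sqrt{n}\,\big(H-\widehat H_N\big)\longrightarrow N(0,\E Z_1^4-1)\qquad\mbox{in distribution.}
\]
\end{theorem}

\begin{proof}
Put $U_N=2^{2HN}S_N-1=V_N/\sqrt n$. The absolute value is $1$-Lipschitz, so $\E|V_N|$ is bounded in $N$ by (\ref{rate}). Hence $\E\sum_N2^{N^a}|U_N|<\infty$, and $2^{N^a}U_N\to0$ almost surely. It follows that, almost surely, $S_N>0$ for large $N$ and
\[
2N(\log2)\big(H-\widehat H_N\big)=\log(1+U_N)=\theta_NU_N,\qquad\mbox{with }\theta_N\to1.
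\]
This gives the first claim. After multiplication by $\sqrt n$, the right-hand side becomes $\theta_NV_N$, so the second claim follows from Theorem \ref{main} and Slutsky's lemma.
\end{proof}

\begin{remark}
The results of \cite{AT} on the Hermite Ornstein--Uhlenbeck process follow as well, by the perturbation argument used there. Let $X_t=Z_t-\int_0^tX_s\,ds$. Then $X_t=Z_t-\int_0^te^{s-t}Z_s\,ds$, so $\|X_t\|_2\le4$ on $[0,2]$, and $\|\Delta X_{l,N}-\Delta Z_{l,N}\|_2\le4\cdot2^{-N}$. Define $V_N(X)$ by replacing $\Delta Z_{l,N}$ with $\Delta X_{l,N}$ in (\ref{vn}). The Cauchy--Schwarz inequality gives
\[
\E|V_N(X)-V_N|\le24\sqrt n\;2^{-(1-H)N}=o\big(2^{-N^\gamma/2}\big).
\]
Thus (\ref{rate}) holds for $V_N(X)$ with the constant $C(q)+1$. The proof of Theorem \ref{est} uses only this bound, so it applies to $X$ too.
\end{remark}

\section{Appendix: Multiple integrals and independent sums}\label{app}

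A white noise on $\R$ is a centered Gaussian family $W(A)$, indexed by the Borel sets of finite measure, with $\E W(A)W(A')=|A\cap A'|$. The increments of a two-sided Brownian motion define such a family. For pairwise disjoint sets $A_1,\dots,A_q$ of finite measure, one puts
\[
I_q^W(1_{A_1\times\dots\times A_q})=W(A_1)\cdots W(A_q),
\]
and one extends $I_q^W$ to $L^2(\R^q)$ by linearity and continuity \cite[Section 1.1.2]{N}. For symmetric $g$, the isometry property reads $\E I_q^W(g)^2=q!\,\|g\|^2$.

Two consequences of the construction were used above. First, $I_q^W(g)$ is measurable with respect to $W$, and the joint law of such integrals is the same for every white noise. Second, if $W$ and $W'$ agree on the Borel subsets of a bounded interval $J$ and $g$ vanishes outside $J^q$, then $I_q^W(g)=I_q^{W'}(g)$. Indeed, this is clear for the above indicators with $A_i\subset J$, and these span a dense subspace of $L^2(J^q)$.

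If $F=I_q^W(g)$ and $\E F^2=1$, then
\begin{equation}\label{moments}
\E F^4\ge3,\qquad \E F^6\le5^{3q}.
\end{equation}
The first inequality is an equality for $q=1$, and is part of \cite[Lemma 5.2.4]{NP} for $q\ge2$. The second is hypercontractivity \cite[Section 2.8]{NP}. They serve only to ensure that $\sigma>0$ and $\rho<\infty$, and to give the value of $C(q)$.

We finish with the standard proof of Lemma \ref{iid} by Stein's method (see \cite[Chapter 3]{CGS}). Goldstein \cite{G} showed that the constant $3$ can be lowered to $1$.

\begin{proof}[Proof of Lemma \ref{iid}]
By scaling we may assume $s=1$. Let $h$ be $1$-Lipschitz and let $G$ be standard normal. By \cite[Lemma 2.4]{CGS}, Stein's equation $g'(x)-xg(x)=h(x)-\E h(G)$ has a bounded solution $g$ whose derivative is bounded and $2$-Lipschitz. Put $T=n^{-1/2}\sum_lY_l$ and $T'=T-Y_1/\sqrt n$, so that $T'$ is independent of $Y_1$. By symmetry and $\E Y_1=0$,
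\[
\E\,Tg(T)=\sqrt n\,\E\,Y_1\big(g(T)-g(T')\big).
\]
Taylor's formula gives $|g(T)-g(T')-Y_1g'(T')/\sqrt n|\le Y_1^2/n$. Since $\E Y_1^2=1$, we deduce that $|\E\,Tg(T)-\E g'(T')|\le\E|Y_1|^3/\sqrt n$. Also $|\E g'(T)-\E g'(T')|\le2\,\E|Y_1|/\sqrt n$, and $\E|Y_1|\le1\le\E|Y_1|^3$. Therefore
\[
|\E h(T)-\E h(G)|=|\E g'(T)-\E\,Tg(T)|\le\frac{3\,\E|Y_1|^3}{\sqrt n}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Ayache, A. (2020). Lower bound for local oscillations of Hermite processes. \textit{Stochastic Process. Appl.} \textbf{130} 4593--4607.

\bibitem{ALT} Ayache, A., Loosveldt, L. and Tudor, C.A. (2026). Modified weighted power variations of the Hermite process and applications to integrated volatility. arXiv:2601.02025.

\bibitem{AT} Ayache, A. and Tudor, C.A. (2024). Asymptotic normality for a modified quadratic variation of the Hermite process. \textit{Bernoulli} \textbf{30} 1154--1176. Theorem numbers refer to arXiv:2304.10947.

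\bibitem{CGS} Chen, L.H.Y., Goldstein, L. and Shao, Q.-M. (2011). \textit{Normal Approximation by Stein's Method}. Heidelberg: Springer.

\bibitem{CTV} Chronopoulou, A., Tudor, C.A. and Viens, F.G. (2011). Self-similarity parameter estimation and reproduction property for non-Gaussian Hermite processes. \textit{Commun. Stoch. Anal.} \textbf{5} 161--185.

\bibitem{E} Esseen, C.-G. (1958). On mean central limit theorems. \textit{Kungl. Tekn. H\"ogsk. Handl. Stockholm} \textbf{121}.

\bibitem{G} Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. \textit{Ann. Probab.} \textbf{38} 1672--1689.

\bibitem{HK} H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. \textit{Ann. Statist.} \textbf{38} 1845--1884.

\bibitem{LT} Loosveldt, L. and Tudor, C.A. (2024). Modified wavelet variation for the Hermite processes. arXiv:2403.05140.

\bibitem{NP} Nourdin, I. and Peccati, G. (2012). \textit{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge: Cambridge University Press.

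\bibitem{N} Nualart, D. (2006). \textit{The Malliavin Calculus and Related Topics}, 2nd ed. Berlin: Springer.

\bibitem{PT} Pipiras, V. and Taqqu, M.S. (2017). \textit{Long-Range Dependence and Self-Similarity}. Cambridge: Cambridge University Press.

\bibitem{T} Tudor, C.A. (2013). \textit{Analysis of Variations for Self-similar Processes}. Cham: Springer.

\bibitem{TV} Tudor, C.A. and Viens, F.G. (2009). Variations and estimators for self-similarity parameters via Malliavin calculus. \textit{Ann. Probab.} \textbf{37} 2093--2134.

\bibitem{W} Wu, W.B. (2005). Nonlinear system theory: Another look at dependence. \textit{Proc. Natl. Acad. Sci. USA} \textbf{102} 14150--14154.

\end{thebibliography}

\end{document}
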